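\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\conD{\stackrel{\cal D}\to}

\begin{document}
\title{Test for homogeneity with unordered observations\\ of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that only the sorted coordinates of a $k$-variate normal vector are recorded, and that we wish to test whether the coordinates are homogeneous. For $k=2$, Chen, Li, Qin and Yu found the null limits of four likelihood ratio statistics. We treat every $k$, with no restriction on the covariance matrix. The likelihood ratio statistic for any pair of nested semialgebraic hypotheses is shown to have a limiting distribution at every null point and under local alternatives. For homogeneity, the limit is given explicitly for all $k$ under spherical, diagonal and compound symmetric covariances, and for $k=3$ under an unrestricted covariance. In the unrestricted model, the maximum likelihood estimator converges at the exact rate $n^{-1/(2r_k)}$, where $r_k$ is the order of a polynomial system, and the likelihood ratio test attains the minimax detection rate. We prove that $r_2=4$, $r_3=6$ and $c\log k\le r_k\le 2k$. Thus no polynomial rate is valid in all dimensions.
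\end{abstract}

\section{Introduction}

An experimental unit may consist of $k\ge2$ related subunits whose labels are not available. Let the responses of $n$ units be independent vectors
\begin{equation}\label{model}
X_i\sim N_k(\mu,\Sigma),\qquad i=1,\dots,n,
\end{equation}
with $\Sigma$ positive definite. The data are $Y_1,\dots,Y_n$, where $Y_i$ lists the coordinates of $X_i$ in increasing order. Writing $\pi$ for a $k\times k$ permutation matrix, we consider the homogeneity hypothesis
\begin{equation}\label{H0}
H_0:\ (\pi\mu,\pi\Sigma\pi^\tau)=(\mu,\Sigma)\quad\text{for all }\pi
\end{equation}
in four scenarios: (1) $\Sigma=\sigma^2I$; (2) $\Sigma$ is diagonal; (3) $\Sigma$ is compound symmetric, that is, it has a common variance and a common correlation; (4) $\Sigma$ is unrestricted. In the first three scenarios, and in the fourth when $k=2$, $H_0$ says exactly that the marginal distributions coincide. In the remaining case equality of the marginals is a weaker hypothesis, and our general theorem covers it too.

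\citet{hinkley} studied the likelihood ratio test (LRT) for pairs in scenario (1). The closest work to ours is \citet{clqy}. For $k=2$ they obtained the null limits in all four scenarios, together with upper bounds on the errors of the maximum likelihood estimators (MLEs). They point to blinded multi-arm trials and diffusion tensor imaging as sources of data with $k>2$. Their proofs use a fourth-order expansion adapted to pairs. We shall see that this order is already insufficient for triples.

The likelihood is that of a normal mixture whose components form a group orbit. For orbits with a known isotropic covariance, see \citet{brw} and \citet{brunel}. For mixtures with loss of identifiability, \citet{liushao} express the limit of the LRT through a set of generalized scores, which must then be determined model by model. \citet{ks} treat multivariate normal mixtures with free weights. \citet{le} determine the tangent set for strongly identifiable mixtures, a class that excludes normal mixtures with unknown covariances. \citet{honguyen} related estimation rates in overfitted normal mixtures to a polynomial system, whose order was recently determined by \citet{zhang}. Our system is analogous, but it is multivariate and its components are tied together by permutations. We also use the tangent cone theory of \citet{chernoff} and \citet{drton}, which we apply to the moments because the information matrix for $(\mu,\Sigma)$ is singular.

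This paper extends both theorems of \citet{clqy} to every $k$, and to arbitrary semialgebraic hypotheses and local alternatives. It also shows that the rates in the unrestricted model cannot be improved. The limits for $k\ge3$ differ from those for pairs, except in scenario (1). In scenario (4) the rate for the mean drops from $n^{-1/8}$ for pairs to $n^{-1/12}$ for triples, and its exponent tends to zero as $k$ grows.

Section~\ref{sec:main} gives the limiting distributions. Section~\ref{sec:rates} concerns optimal rates and states what remains open. All proofs are in Section~\ref{sec:tech}.

\section{Main Results}\label{sec:main}

Let $\Omega$ be the set of all $\theta=(\mu,\Sigma)$, put $\pi\theta=(\pi\mu,\pi\Sigma\pi^\tau)$, and let $\phi(x;\theta)$ be the normal density. Up to a constant, the log-likelihood is
\[
\ell_n(\theta)=\sum_{i=1}^n\log p_\theta(Y_i),\qquad
p_\theta(x)=\frac1{k!}\sum_\pi\phi(\pi x;\theta).
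\]
The dimension $k$ is fixed whenever $n\to\infty$.

For $h=(a,S)$, with $a\in\R^k$ and $S$ any real symmetric matrix, define
\[
E_h(t)=\exp(a^\tau t+t^\tau St/2),\qquad
F_h(t)=\frac1{k!}\sum_\pi E_h(\pi t)=1+\sum_{j\ge1}F_j(h),
\]
where $F_j(h)$ is a homogeneous polynomial of degree $j$ in $t\in\R^k$. Let $r_k$ be the least $r$ such that the system
\begin{equation}\label{system}
F_1(h)=\dots=F_r(h)=0
\end{equation}
has no real solution other than $h=0$. Lemma~\ref{lem:order} shows that $4\le r_k\le2k$. We often write $r$ for $r_k$. Put
\[
N(h)=\|a\|+\|S\|^{1/2},\qquad \epsilon\circ h=(\epsilon a,\epsilon^2S),
\]
so that $F_j(\epsilon\circ h)=\epsilon^jF_j(h)$.

The tangent cone at $0$ of a set $A$ consists of all limits of $v_n/t_n$ with $v_n\in A$ and $t_n\downarrow0$. For a closed cone $K$, let
\[
Q_K(w)=\sup_{v\in K}\{2\langle v,w\rangle-\|v\|^2\}=\|w\|^2-\dist^2(w,K).
\]
We write $W$ for a standard normal vector in the ambient Euclidean space.

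\subsection{General hypotheses}

Fix any $\theta_0=(\mu_0,\Sigma_0)$, and let $\Gamma=\{\pi:\pi\theta_0=\theta_0\}$. Set
\[
x^*=\Sigma_0^{-1/2}(x-\mu_0),\qquad
h(\theta)=(\mu^*,\ \Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}-I).
\]
Define $F_j^\Gamma$ as we defined $F_j$, but averaging over $\Gamma$ only, and let
\[
u(\theta)=\sum_{j=1}^{r}F_j^\Gamma(h(\theta)).
\]
This is a polynomial map into the space $\cP_r$ of $\Gamma$-invariant polynomials of degree at most $r$ with no constant term. Let $\cH$ be the linear map that sends $t^\alpha$ to the monic Hermite polynomial $\prod_jH_{\alpha_j}(x_j)$, and put
\begin{equation}\label{inner}
\cA f=\E_{\theta_0}\{(\cH f)(X^*)\mid Y\},\qquad
\langle f,g\rangle=\E_{\theta_0}(\cA f\,\cA g).
\end{equation}
We show below that this is an inner product on $\cP_r$. Under $H_0$ it is simply $\langle t^\alpha,t^\beta\rangle=\alpha!\,1(\alpha=\beta)$, restricted to symmetric polynomials.

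A set is semialgebraic if it is a finite union of sets given by finitely many polynomial equations and inequalities.

\begin{theorem}\label{thm:general}
Assume Model \eqref{model}. Let $\Theta_0\subset\Theta_1\subset\Omega$ be semialgebraic and permutation invariant, and let $\theta_0\in\Theta_0$. Denote by $C_j$ the tangent cone at $0$ of $u(\Theta_j)$, and let $R_n=2\{\sup_{\Theta_1}\ell_n-\sup_{\Theta_0}\ell_n\}$.
\begin{enumerate}
\item[(a)] Under $\theta_0$, any estimator with $\ell_n(\hat\theta)\ge\ell_n(\theta_0)-O_p(1)$ satisfies, after its coordinates are suitably permuted, $u(\hat\theta)=O_p(n^{-1/2})$ and
\[
\hat\mu-\mu_0=O_p(n^{-1/(2r_k)}),\qquad\hat\Sigma-\Sigma_0=O_p(n^{-1/r_k}).
\]
\item[(b)] Under $\theta_0$, we have $R_n\conD Q_{C_1}(W)-Q_{C_0}(W)$.
\item[(c)] Under any sequence $\theta_n$ with $\sqrt n\,u(\theta_n)\to v_0$, part (b) holds with $W+v_0$ in place of $W$.
\end{enumerate}
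\end{theorem}

Permutation invariance is no restriction, because $\ell_n(\pi\theta)=\ell_n(\theta)$. The parameter sets need not be compact. For example, let $\Theta_0$ be the hypothesis of equal marginals with arbitrary correlations, and let $\Theta_1=\Omega$. Then $R_n$ has a limit at every null point. If $\Gamma$ is trivial, then $u$ is an immersion at $\theta_0$ and the limit is $\chi^2_{2k-2}$.

We now turn to \eqref{H0}. Following \citet{clqy}, denote the LRT statistics in scenarios (1)--(4) by $R_{n,1}$, $R_{n,2}$, $R^*_{n,1}$ and $R^*_{n,2}$, and the corresponding MLEs by $\tilde\theta$, $\hat\theta$, $\tilde\theta^*$ and $\hat\theta^*$. Under $H_0$, the map $x\mapsto x^*$ commutes with permutations and preserves the scenario. Hence the null distributions are free of unknown parameters for every $n$, and may be simulated at $\theta_0=(0,I)$.

\subsection{Unordered uncorrelated data}

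\begin{theorem}\label{thm:uncor}
Assume $H_0$ with $\Sigma_0=\sigma_0^2I$. For every $k\ge2$, as $n\to\infty$:
\begin{enumerate}
\item[(a)] $\tilde\mu-\mu_0=O_p(n^{-1/4})$, $\tilde\Sigma-\Sigma_0=O_p(n^{-1/2})$, and $R_{n,1}\conD0.5\chi_0^2+0.5\chi_1^2$.
\item[(b)] $\hat\mu-\mu_0$ and $\hat\Sigma-\Sigma_0$ are $O_p(n^{-1/4})$, and $R_{n,2}\conD Q_K(W)$. For $k\ge3$,
\[
K=\{x\in\R^3:\ x_1\ge0,\ x_2\ge0,\ x_3^2\le2\sqrt{3k-2}\;x_1x_2\}.
\]
For $k=2$, the last inequality is replaced by an equality.
\end{enumerate}
\end{theorem}

The case $k=2$ is Theorem~1 of \citet{clqy}. For $k\ge3$ the cone in (b) is convex, so the limit is a mixture of $\chi_0^2,\dots,\chi_3^2$.

\subsection{Unordered correlated data}

Let $\omega_3=0$. For $k\ge4$, let
\[
\omega_k=\psi_k\Big(\frac12\Big)-\psi_k\Big(\frac1{2\lfloor k/2\rfloor}\Big),\qquad
\psi_k(\kappa)=\arctan\left[\frac{(k^2-1)\sqrt k}{\sqrt{12(k-2)(k-3)}}\Big\{\kappa-\frac{3(k-1)}{k(k+1)}\Big\}\right].
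\]
Write $\log F_h=\sum_{j\ge1}G_j(h)$, where $G_j(h)$ is homogeneous of degree $j$ in $t$.

\begin{theorem}\label{thm:cor}
Assume $H_0$, with any common correlation. As $n\to\infty$:
\begin{enumerate}
\item[(a)] For every $k\ge3$, $\tilde\mu^*-\mu_0=O_p(n^{-1/8})$, $\tilde\Sigma^*-\Sigma_0=O_p(n^{-1/4})$, and
\[
R^*_{n,1}\conD\Big(\frac12-\frac{\omega_k}{2\pi}\Big)\chi_1^2+\frac12\chi_2^2+\frac{\omega_k}{2\pi}\chi_3^2,
\]
where the right side denotes a mixture.
\item[(b)] For every $k\ge2$, $\hat\mu^*-\mu_0=O_p(n^{-1/(2r_k)})$, $\hat\Sigma^*-\Sigma_0=O_p(n^{-1/r_k})$, and $R^*_{n,2}\conD Q_{K_k}(W)$. Here $K_k$ is the tangent cone at $0$ of the range of $G_3+\dots+G_{r_k}$.
\item[(c)] For $k=3$, we have $r_3=6$ and
\[
R^*_{n,2}\conD U+\max\{(w_1^+)^2,\ w_2^2+(w_3^+)^2,\ w_2^2+(w_4^+)^2\}.
\]
Here $U\sim\chi_4^2$, the $w_j$ are $N(0,1)$, the variables $U$, $w_1$, $w_2$ and $(w_3,w_4)$ are independent, and $(w_3,w_4)$ is bivariate normal with correlation $-1/\sqrt{721}$.
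\end{enumerate}
\end{theorem}

For comparison, Theorem~2 of \citet{clqy} gives, for pairs, the limits $0.5\chi_0^2+0.5\chi_1^2$ in scenario (3) and $w_1^2+\max\{(w_2^+)^2,(w_3^+)^2\}$, with independent $w_j$, in scenario (4).

\section{Optimal Rates}\label{sec:rates}

We first show that $r_k$ is the correct index for scenario (4). Given $\theta$, let $\bar\theta$ be the parameter satisfying \eqref{H0} that has the same mean and covariance as the density $p_\theta$. Let $D(\theta)=N(h(\theta))$, where $h$ is computed with $\theta_0=\bar\theta$. Then $D$ is a scale-free measure of heterogeneity, and it vanishes exactly under $H_0$.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] If $n^{1/(2r_k)}\epsilon_n\to\infty$, the power of the level-$\alpha$ test based on $R^*_{n,2}$ tends to one uniformly over $\{\theta:D(\theta)\ge\epsilon_n\}$. If $n^{1/(2r_k)}\epsilon_n\to0$, every level-$\alpha$ test has minimum power at most $\alpha+o(1)$ over this set.
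\item[(b)] Under $H_0$, the error $\|\hat\mu^*-\mu_0\|+\|\hat\Sigma^*-\Sigma_0\|^{1/2}$ is not $o_p(n^{-1/(2r_k)})$. For $k\ge3$, the same is true of each of the two terms.
\end{enumerate}
\end{theorem}

One might hope that an expansion of some fixed order would serve for all $k$, as it does in scenarios (1)--(3). The next result rules this out.

\begin{theorem}\label{thm:growth}
The sequence $r_k$ is nondecreasing, $r_2=4$, $r_3=6$, and
\[
4\Big\lfloor\frac{\log k}{\log150}\Big\rfloor\le r_k\le2k.
\]
\end{theorem}

For each $k$, both $r_k$ and $K_k$ are defined by first-order formulas over the reals, so in principle they can be computed by quantifier elimination. We have not found closed forms for them when $k\ge4$, and we have not closed the gap in Theorem~\ref{thm:growth}. Neither is needed to carry out the test, since its null distribution can be simulated.

\section{Technical Details}\label{sec:tech}

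\subsection{Reparameterization and preparation lemmas}

The letters $c$ and $C$ denote positive constants in inequalities. For a polynomial $f$, let $L_h(f)=f(\partial_t)E_h(t)|_{t=0}$. This is the expectation of $f$ under $N_k(a,S)$, extended as a polynomial in $(a,S)$ to indefinite $S$. Clearly $F_j(h)=0$ if and only if $L_h$ annihilates all symmetric forms of degree $j$. We have
\begin{equation}\label{radial}
L_h(x^\tau x)=\|a\|^2+\tr S,\qquad L_{(0,S)}\{(x^\tau x)^2\}=(\tr S)^2+2\tr S^2.
\end{equation}

We also use the fact that distinct normal densities are linearly independent over the polynomials. To see this, restrict a relation to a generic line and compare rates of decay.

\begin{lemma}\label{lem:order}
The sequence $r_k$ is nondecreasing and $4\le r_k\le2k$. Moreover, with $h=h(\theta)$,
\begin{equation}\label{loj}
\|u(\theta)\|\ge c\min\{N(h),N(h)^r\}
\end{equation}
for any norm on $\cP_r$.
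\end{lemma}

\begin{proof}
A symmetric form stays symmetric when one variable is set to zero. Appending zeros to $a$ and $S$ therefore preserves solutions of \eqref{system}, which proves monotonicity. For $k=2$, $a=(1,-1)^\tau$ and $S=-aa^\tau$, we get $F_h=\cosh(a^\tau t)\exp\{-(a^\tau t)^2/2\}=1+O(\|t\|^4)$. Hence $r_2\ge4$.

For the upper bound we use the sign-change argument of \citet{kmv}. A linear combination of $m$ univariate normal densities changes sign at most $2(m-1)$ times. Indeed, it is the convolution of a normal density having the smallest variance with a signed measure. This measure consists of point masses and a combination of fewer normal densities. Each point mass adds at most two sign changes, and normal convolution adds none \citep{karlin}. The claim follows by induction.

Suppose that $F_1(h)=\dots=F_{2k}(h)=0$, and take $\sigma^2>\max_j|S_{jj}|$. Putting $t=(t_1,0,\dots,0)^\tau$ shows that
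\[
g=k^{-1}\sum_j\phi(\cdot\,;a_j,\sigma^2+S_{jj})-\phi(\cdot\,;0,\sigma^2)
\]
is orthogonal to all polynomials of degree at most $2k$. Since $g$ has at most $2k$ sign changes, some nonzero polynomial of such degree has the same sign as $g$. Thus $g=0$, and linear independence gives $a=0$. Now \eqref{radial} gives $S=0$.

Finally, the average of $F_j^\Gamma$ over all permutations is $F_j$. By compactness, $\sum_{j\le r}\|F_j^\Gamma(h)\|$ is bounded away from zero on $\{N(h)=1\}$. Homogeneity yields \eqref{loj}.
\end{proof}

\begin{lemma}\label{lem:cons}
Under $\theta_0$, for every $\epsilon>0$,
\[
\sup\{\ell_n(\theta)-\ell_n(\theta_0):\ \min_\pi N(h(\pi\theta))\ge\epsilon\}\to-\infty\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
The bounded function $\min\{1,\min_\pi(v^\tau\pi Y-b)^2\}$ is continuous in $(v,b)$ on the compact set $\{\|v\|=1\}\times[-\infty,\infty]$, and its mean is positive. By the uniform law of large numbers, its sample mean eventually exceeds some $\eta>0$ for all $(v,b)$.

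Let $\lambda_1$ and $\lambda_k$ be the smallest and largest eigenvalues of $\Sigma$. Take $v$ to be a unit eigenvector for $\lambda_1$, and $b=v^\tau\mu$. Since $p_\theta(x)\le\max_\pi\phi(\pi x;\theta)$, we obtain
\[
2\ell_n(\theta)/n\le-\log\lambda_k-(k-1)\log\lambda_1-\eta/\lambda_1.
\]
Because $\ell_n(\theta_0)/n$ converges, the inequality $\ell_n(\theta)\ge\ell_n(\theta_0)-n$ eventually confines the eigenvalues to a fixed compact subset of $(0,\infty)$. It then bounds $\mu$ as well, since $\|\pi Y_i-\mu\|^2\ge\|\mu\|^2/2-\|Y_i\|^2$.

On the resulting compact set, $|\log p_\theta(x)|\le C(1+\|x\|^2)$, so $\ell_n/n$ converges uniformly. By linear independence, $p_\theta=p_{\theta_0}$ only on the orbit of $\theta_0$. The strict Kullback--Leibler inequality completes the proof.
\end{proof}

We next check that \eqref{inner} defines an inner product. The matrix $\Sigma_0^{-1/2}$ commutes with $\Gamma$, and
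\[
(\cA f)(x)=\frac{\sum_\pi\phi(\pi x;\theta_0)(\cH f)((\pi x)^*)}{\sum_\pi\phi(\pi x;\theta_0)}.
\]
If $f$ is $\Gamma$-invariant, the terms in each coset $\Gamma\pi$ agree, while different cosets carry different normal densities. Hence $\cA f=0$ implies $f=0$.

If $f$ has no constant term, then $\cA f$ has mean zero. Define $W_n\in\cP_r$ by
\[
\langle f,W_n\rangle=n^{-1/2}\sum_i\cA f(Y_i),\qquad f\in\cP_r.
\]
Then $W_n\conD W$ under $\theta_0$.

\begin{lemma}\label{lem:exp}
Let $\epsilon_n\to0$ and write $v=\sqrt n\,u(\theta)$. Under $\theta_0$, uniformly over $N(h(\theta))\le\epsilon_n$,
\[
2\{\ell_n(\theta)-\ell_n(\theta_0)\}\le2\langle v,W_n\rangle-\|v\|^2+o_p(1+\|v\|^2).
\]
For each fixed $M$, equality holds uniformly over $\|v\|\le M$.
\end{lemma}

\begin{proof}
Let $\lambda_h(x)=\phi(x;a,I+S)/\phi(x;0,I)$. Then
\[
\delta:=p_\theta(Y)/p_{\theta_0}(Y)-1=\E_{\theta_0}\{\lambda_h(X^*)\mid Y\}-1,
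\]
and this is unchanged if $\lambda_h$ is averaged over $\Gamma$. Comparing Fourier transforms shows that the coefficient of $\epsilon^j$ in $\lambda_{\epsilon\circ h}$ is $\cH$ applied to the degree-$j$ part of $E_h$. For $N(h)=1$ and small $\epsilon$, the first $2r+1$ derivatives of $\lambda_{\epsilon\circ h}(x)$ in $\epsilon$ are bounded by $C\exp(\|x\|^2/8)$.

Let $B=\E_{\theta_0}\{\exp(\|X^*\|^2/8)\mid Y\}$, so that $\E B^3<\infty$. With $N=N(h)$ small, Taylor's theorem gives
\[
\delta=\cA u+\cA u'+O(N^{2r+1}B),\qquad u'=\sum_{j=r+1}^{2r}F_j^\Gamma(h).
\]
By \eqref{loj}, $\|u'\|=O(N\|u\|)$ and $N^{2r+1}=O(N\|u\|^2)$. Also $\|u\|=O(N)$, and $|\cA f|\le C\|f\|B$ on $\cP_{2r}$. In particular, $|\delta|\le C\|u\|B$ and $|\delta-\cA u|\le CN\|u\|B$.

Apply the central limit theorem to a basis of $\cP_{2r}$, and the law of large numbers to products of basis elements and to powers of $B$. Uniformly over $N\le\epsilon_n$, this gives
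\begin{gather*}
\sum_i\delta_i=\langle v,W_n\rangle+O_p(\epsilon_n)(\|v\|+\|v\|^2),\\
\sum_i\delta_i^2=\|v\|^2\{1+o_p(1)\},\qquad\sum_i|\delta_i|^3=O_p(\epsilon_n)\|v\|^2.
\end{gather*}
As in \citet{clqy}, the upper bound now follows from $\log(1+x)\le x-x^2/2+x^3/3$.

If $\|v\|\le M$, then $N=O(n^{-1/(2r)})$ by \eqref{loj}, and $\max_i|\delta_i|\le CMn^{-1/2}\max_iB(Y_i)=o_p(1)$. We may then use $\log(1+x)=x-x^2/2+O(|x|^3)$, which gives equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

By Lemma~\ref{lem:cons}, after a permutation we have $N(h(\hat\theta))\le\epsilon_n$ with probability tending to one, for some $\epsilon_n\to0$. The upper bound in Lemma~\ref{lem:exp} then forces $\sqrt n\,u(\hat\theta)=O_p(1)$. Together with \eqref{loj}, this proves (a).

For the same reason, with probability arbitrarily close to one, the supremum over $\Theta_j$ may be restricted to $\|v\|\le M$ for a large $M$. The equality in Lemma~\ref{lem:exp} gives
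\[
2\{\sup_{\Theta_j}\ell_n-\ell_n(\theta_0)\}=\|W_n\|^2-\dist^2(W_n,\sqrt n\,u(\Theta_j))+o_p(1).
\]
The set $u(\Theta_j)$ is a polynomial image of a semialgebraic set, and so is semialgebraic. By Lemma~3.3 of \citet{drton}, every vector in the tangent cone of a semialgebraic set is the right derivative of a path in that set. Hence $\dist(w,\sqrt n\,u(\Theta_j))\to\dist(w,C_j)$ for each $w$. The convergence is locally uniform because these functions are $1$-Lipschitz. Thus
\[
R_n=Q_{C_1}(W_n)-Q_{C_0}(W_n)+o_p(1),
\]
which proves (b).

In (c), Lemma~\ref{lem:exp} gives $\ell_n(\theta_n)-\ell_n(\theta_0)=\langle v_0,W_n\rangle-\|v_0\|^2/2+o_p(1)$. By Le Cam's lemmas, the alternatives are contiguous and $W_n\conD W+v_0$ under them. \qed

\subsection{Proof of Theorem \ref{thm:uncor}}

We begin with a reduction common to all four scenarios. By invariance, take $\theta_0=(0,I)$. Near $\theta_0$, the scenario corresponds to a linear space $\cL$ of values of $h$. Write $\cL=\cL^0\oplus\cL^\perp$, where $\cL^0$ consists of the permutation invariant elements and $\cL^\perp$ of the elements whose permutation average is zero.

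Let $G=G_1+\dots+G_r$. The map $G(\cL^0)\to\cL^0$ that reads off coefficients is a linear bijection, since $G(h)=a^\tau t+t^\tau St/2$ on $\cL^0$. Put $T=G(\cL^0)$, and let $\Pi$ be the orthogonal projection of $\cP_r$ onto $T^\perp$.

\begin{lemma}\label{lem:red}
Under $H_0$, the LRT statistic converges in distribution to $Q_K(W)$, where $K$ is the tangent cone at $0$ of $\Pi G(\cL^\perp)$. On $\cL^\perp$, $\Pi G(h)\to0$ implies $h\to0$. If $h^0+h^\perp$ is the MLE of $h$, then, in ordinary norms,
\[
\Pi G(h^\perp)=O_p(n^{-1/2}),\qquad h^0=O_p(n^{-1/2}+\|h^\perp\|^2).
\]
\end{lemma}

\begin{proof}
The truncated logarithm that takes $u$ to $G$ is a diffeomorphism of $\cP_r$ whose derivative at $0$ is the identity. It therefore preserves tangent cones at $0$. An invariant factor can be taken outside the permutation average, so
\[
G(h^0+h^\perp)=G(h^0)+G(h^\perp),\qquad G(\cL)=T\oplus\Pi G(\cL^\perp).
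\]
By \eqref{loj}, $G(h)\to0$ implies $h\to0$. This gives the second assertion, and shows that the constraint $I+S>0$ does not affect the cones. Hence $C_0=T$ and $C_1=T\oplus K$. Now apply Theorem~\ref{thm:general}, noting that $G(h^\perp)=O(\|h^\perp\|^2)$.
\end{proof}

Let $d=k-1$, let $V\subset\R^k$ be the subspace of vectors with zero sum, and let $P$ be the projection onto $V$. Put $q_j(t)=\sum_i(Pt)_i^j$. For $a,b\in V$, the average of $\pi^\tau ab^\tau\pi$ over $\pi$ is $(a^\tau b)P/d$.

In scenario (2), $T=\spn\{\sum t_i,\sum t_i^2\}$, and $\cL^\perp$ consists of $h=(a,\operatorname{diag}b)$ with $a,b\in V$. Expanding to second order in $(a,b)$ gives
\begin{equation}\label{diag}
\Pi G(h)=\frac{\|a\|^2}{2d}g_2+\frac{a^\tau b}{2d}g_3+\frac{\|b\|^2}{8d}g_4+O(\|a\|^3+\|b\|^3),
\end{equation}
where
\[
g_2=\Pi q_2,\qquad g_3=\sum t_i^3-\frac1k\sum t_i\sum t_j^2,\qquad g_4=\sum t_i^4-\frac1k\Big(\sum t_i^2\Big)^2.
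\]
These polynomials are orthogonal. From $\|t^\alpha\|^2=\alpha!$ we find
\[
\|g_2\|^2=\frac{2d}k,\qquad\|g_3\|^2=\frac{2d(3d+1)}k,\qquad\|g_4\|^2=\frac{8d(3d+1)}k.
\]

The quadratic part of \eqref{diag} has norm of exact order $\|a\|^2+\|b\|^2$, so $K$ is its range. In orthonormal coordinates this range consists of the points
\[
x_1=\frac{\|a\|^2\|g_2\|}{2d},\qquad x_2=\frac{\|b\|^2\|g_4\|}{8d},\qquad x_3=\frac{a^\tau b\,\|g_3\|}{2d}.
\]
For $d\ge2$, the only constraints are $x_1,x_2\ge0$ and the Cauchy--Schwarz inequality
\[
x_3^2\le\frac{4\|g_3\|^2}{\|g_2\|\|g_4\|}x_1x_2=2\sqrt{3k-2}\;x_1x_2.
\]
For $d=1$ this is an equality. In scenario (1) we have $b=0$, and $K$ is a half-line. The rates follow from \eqref{diag} and Lemma~\ref{lem:red}. \qed

\subsection{Proof of Theorem \ref{thm:cor}}

In scenarios (3) and (4), $T=\cP_2$, so $\Pi G=G_3+\dots+G_r$. Part (b) follows from Lemma~\ref{lem:red} and Theorem~\ref{thm:general}(a).

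\medskip\noindent{\it Proof of (a).}
Here $\cL^\perp=\{(a,0):a\in V\}$. The form $F_j(h)$ depends on $t$ only through $Pt$, and $\langle f,F_j(h)\rangle=f(a)$ for every symmetric form $f$ of degree $j$ on $V$. Orthogonal bases of such forms in degrees $2$, $3$ and $4$ are
\[
\{q_2\},\qquad\{q_3\},\qquad\{q_2^2,\ \eta=q_4-\beta q_2^2\},\qquad\beta=\frac{3d}{k(k+1)},
\]
with $\eta$ omitted when $k=3$. Indeed, multiplication by $q_2$ is adjoint to the Laplacian on $V$, which gives $\|q_2\|^2=2d$, $\|q_2^2\|^2=8d(k+1)$ and $\langle q_4,q_2^2\rangle=24d^2/k$. Since $\|q_4\|^2=24\sum_{i,j}P_{ij}^4$, we obtain
\[
\|\eta\|^2=\frac{24(k-1)(k-2)(k-3)}{k(k+1)}.
\]
Using $G_3=F_3$ and $G_4=F_4-F_2^2/2$, we find
\[
G_3=\frac{q_3(a)}{\|q_3\|^2}q_3,\qquad
G_4=-\frac{\|a\|^4}{4d^2(k+1)}q_2^2+\frac{\eta(a)}{\|\eta\|^2}\eta.
\]
Thus $\|G_4\|\ge c\|a\|^4$, which gives the rates. For $k\ge4$, the signed angle from $-q_2^2$ to $G_4$ is $\psi_k(\kappa)$, where $\kappa=q_4(a)/\|a\|^4$.

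We claim that, subject to $a\in V$, $\|a\|=1$ and $q_3(a)=0$, the range of $\kappa$ is
\begin{equation}\label{kappa}
\big[\,1/(2\lfloor k/2\rfloor),\ 1/2\,\big].
\end{equation}
All these values are attained by vectors whose nonzero coordinates occur in opposite pairs. For $k=3$, $\kappa$ is identically $1/2$. Let $k\ge4$. The elementary symmetric functions of $a$ satisfy $e_2=-1/2$, $e_3=0$ and $4e_4=1/2-\kappa$. Newton's inequality gives $e_2e_4\le0$, so $\kappa\le1/2$. For even $k$, the lower bound is the Cauchy--Schwarz inequality.

For odd $k$ we use the standard Lagrange argument for power sums. A feasible vector with only two distinct coordinates must have opposite values with equal multiplicities, which is impossible. Hence the gradients of the three constraints are independent. At a minimizer, the coordinates take exactly three values $y>x>-z$, the roots of the Lagrange cubic. This cubic has negative derivative at its middle root. The second-order condition, applied to the difference of two coordinates equal to $x$, shows that $x$ occurs only once.

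Let $y$ and $-z$ have multiplicities $m$ and $l$, and assume by symmetry that $x\ge0$. Then
\[
my+x=lz,\qquad my^3+x^3=lz^3.
\]
If $x>0$, these equations give $z<y$ and hence $l>m$. But the power mean inequality gives $l^2=(my+x)^3/(my^3+x^3)<(m+1)^2$, a contradiction. So $x=0$, $y=z$ and $\kappa=1/(k-1)$. This proves \eqref{kappa}.

Consequently $K'=\{G_4(a,0):a\in V,\ q_3(a)=0\}$ is a planar wedge of angle $\omega_k<\pi$. We show that $K=\R q_3\oplus K'$.

Suppose that $\Pi G(a_n,0)/t_n$ converges. Then $a_n'=t_n^{-1/4}a_n$ is bounded, $q_3(a_n')=O(t_n^{1/4})$, and $G_j(a_n,0)=o(t_n)$ for $j\ge5$. Hence the limit lies in $\R q_3\oplus K'$.

Conversely, let $q_3(a')=0$ and $\kappa(a')>1/k$. The squared coordinates of $a'$ are not all equal, so $q_3$ has a nonzero gradient on $V$ at $a'$. For any real $x$, choose $a'_\epsilon\to a'$ with $q_3(a'_\epsilon)=\epsilon x$. Then
\[
\epsilon^{-4}\Pi G(\epsilon a'_\epsilon,0)\to xq_3/\|q_3\|^2+G_4(a',0).
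\]
Such points are dense in $\R q_3\oplus K'$, and $K$ is closed.

The line contributes an independent $\chi_1^2$. The wedge contributes $\chi_0^2$, $\chi_1^2$ and $\chi_2^2$ with probabilities $1/2-\omega_k/(2\pi)$, $1/2$ and $\omega_k/(2\pi)$. This proves (a).

\medskip\noindent{\it Proof of (c).}
We proceed in four steps.

{\it Step 1: the expansion.} Let $s=\sum t_i/\sqrt3$. Identify $V$ isometrically with $\mathbb C$ so that the permutations are generated by $z\mapsto e^{2\pi i/3}z$ and $z\mapsto\bar z$. Put $q=|z|^2$ and $\zeta=\re z^3$. The elements of $\cL^\perp$ may be parameterized by $a,b,\gamma\in\mathbb C$ through
\[
\log E_h=2\re\{Az+(\gamma-a^2)z^2/2\},\qquad A=a+sb.
\]
The dilation $\epsilon\circ h$ becomes $(\epsilon a,\epsilon^2b,\epsilon^2\gamma)$. Define $m_j$ by $\exp\{Az+(\gamma-a^2)z^2/2\}=\sum m_jz^j/j!$. Averaging over the group gives
\[
F_h=\sum_{j\equiv l\ (\mathrm{mod}\ 3)}\re(m_j\bar m_l)\frac{z^j\bar z^l}{j!\,l!}.
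\]
Hence, through degree six in $z$,
\begin{align*}
\log F_h={}&|A|^2q+\frac{\re m_3}3\zeta+\frac{|m_2|^2-2|A|^4}4q^2+\frac{\re(\bar Am_4)-4|A|^2\re m_3}{12}q\zeta\\
&+\Big(\frac{|m_3|^2}{36}-\frac{|A|^2|m_2|^2}4+\frac{|A|^6}3\Big)q^3+\frac{\re m_6}{360}\re z^6-\frac{(\re m_3)^2}{18}\zeta^2.
\end{align*}
At $b=0$, we have
\[
m_2=\gamma,\quad m_3=3a\gamma-2a^3,\quad m_4=3\gamma^2-2a^4,\quad m_6=15\gamma^3-30\gamma a^4+16a^6.
\]
Define
\begin{gather*}
f_1=\re(\bar ab),\qquad f_2=\re(3a\gamma-2a^3),\qquad f_3=\re(b\gamma),\\
f_4=|\gamma|^2-2|a|^4,\qquad f_5=\re\{\bar a(3\gamma^2-2a^4)\}-4|a|^2f_2.
\end{gather*}
Collecting terms by total degree in $(s,z)$ yields
\begin{gather*}
G_3=2f_1sq+f_2\zeta/3,\qquad G_4=|b|^2s^2q+f_3s\zeta+f_4q^2/4,\\
G_5=f_5\,q\zeta/12+O(|b|N(h)^3).
\end{gather*}

{\it Step 2: the common zeros.} Suppose that $h\ne0$ and $G_3=G_4=0$. Then $b=0$ and $a\ne0$. Scale so that $|a|=1$, and write $a^3=e^{i\vartheta}$ and $\gamma=\sqrt2a^2e^{i\varphi}$. Since $|\re(a\gamma)|=\frac23|\re a^3|<|a\gamma|$, the number $a\gamma$ is not real. Therefore
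\begin{equation}\label{binv}
\text{the real linear map }b\mapsto(f_1,f_3)\text{ is invertible at such a point.}
\end{equation}
In these coordinates,
\[
f_2=\re\{e^{i\vartheta}(3\sqrt2e^{i\varphi}-2)\},\qquad f_5+4f_2=\re\{e^{i\vartheta}(6e^{2i\varphi}-2)\}.
\]
If both vanish, then
\[
0=\im\{(6e^{2i\varphi}-2)(3\sqrt2e^{-i\varphi}-2)\}=24\sin\varphi\,(\sqrt2-\cos\varphi).
\]
Hence the nonzero common zeros of $G_3,G_4,G_5$ are, up to dilation, exactly the points
\begin{equation}\label{special}
b=0,\qquad a^6=-1,\qquad\gamma=\pm\sqrt2a^2.
\end{equation}
At these points $|m_3|^2=22\mp12\sqrt2$ and $m_6=-16$, so $G_6$ equals
\[
g_\pm=\frac{4\mp3\sqrt2}9q^3-\frac2{45}\re z^6.
\]
Adding an element of $\cL^0$ that cancels $G_2$ gives a nonzero solution of \eqref{system} with $r=5$. With Lemma~\ref{lem:order}, this proves $r_3=6$.

At the points \eqref{special}, the map $(f_1,\dots,f_5)$ is a submersion. To see this, note that $f_2,f_4,f_5$ do not involve $b$, so \eqref{binv} handles $(f_1,f_3)$. Varying $|\gamma|$ changes $f_4$, whereas varying $(\vartheta,\varphi)$ does not. Finally, the Jacobian of $(f_2,f_5+4f_2)$ in $(\vartheta,\varphi)$ is $24(\pm\sqrt2-1)\ne0$.

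{\it Step 3: an upper bound for the cone.} Let $J=\spn\{sq,\zeta,s\zeta,q^2\}$, and put
\[
K^0=J+\R_+s^2q,\qquad K^\pm=J+\R q\zeta+\R_+g_\pm.
\]
We claim that $K_3=K^0\cup K^+\cup K^-$. Suppose that $\Pi G(h_n)/t_n\to v$, and put $N_n=N(h_n)\to0$. If $N_n^5/t_n\to0$ along a subsequence, then $v\in K^0$.

Otherwise $t_n=O(N_n^5)$. Pass to a subsequence on which $h_n'=N_n^{-1}\circ h_n\to h'$. Both $G_3(h'_n)$ and $G_4(h'_n)$ are $O(t_n/N_n^4)=o(1)$, so \eqref{binv} holds at $h'$. It follows that $b_n'=O(t_n/N_n^4)$, that is, $b_n=O(t_n/N_n^2)$. Thus $|b_n|^2$ and $|b_n|N_n^3$ are $o(t_n)$, and the part of $v$ of degree at most five lies in $J+\R q\zeta$.

If the degree-six part of $v$ is nonzero, then $t_n=O(N_n^6)$, which forces $G_5(h')=0$. By Step 2, that part is a positive multiple of $g_+$ or $g_-$. Hence $v\in K^+\cup K^-$.

{\it Step 4: attainability.} Let $h'$ be a point in \eqref{special}, and let $x\in\R^5$. By the submersion property, there are $h'_\epsilon\to h'$ at which
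\[
(f_1,\dots,f_5)=(\epsilon^3x_1,\epsilon^3x_2,\epsilon^2x_3,\epsilon^2x_4,\epsilon x_5).
\]
By \eqref{binv}, $b'_\epsilon=O(\epsilon^2)$. Therefore
\[
\epsilon^{-6}\Pi G(\epsilon\circ h'_\epsilon)\to2x_1sq+x_2\zeta/3+x_3s\zeta+x_4q^2/4+x_5q\zeta/12+g_\pm.
\]
Since $K_3$ is a closed cone, it contains $K^\pm$.

For $K^0$, fix $x_0>0$ and real $x_3,x_4$ with $x_3^2\ne x_0x_4$. Take $b=\sqrt{x_0}$ and $\re\gamma=x_3/\sqrt{x_0}$, and distinguish two cases.
\begin{itemize}
\item If $x_3^2>x_0x_4$, take $\gamma$ real and $a$ purely imaginary with $2|a|^4=\gamma^2-x_4>0$. Then $(f_1,f_2)$ is a submersion in $(b,\gamma)$.
\item If $x_3^2<x_0x_4$, take $a=0$ and $|\gamma|^2=x_4$. Then $\im\gamma\ne0$, so $(f_1,f_2)$ is a submersion in $a$.
\end{itemize}
In both cases $f_1=f_2=0$ and $(|b|^2,f_3,f_4)=(x_0,x_3,x_4)$. Perturb this point so that $(f_1,f_2)=\epsilon(x_1,x_2)$, dilate by $\epsilon$, and divide $\Pi G$ by $\epsilon^4$. The limits are dense in $K^0$, and the claim follows.

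Now $Q_{K_3}=\max\{Q_{K^0},Q_{K^+},Q_{K^-}\}$. The four-dimensional space $J$, the vectors $s^2q$ and $q\zeta$, and the span of $g_\pm$ are mutually orthogonal. Moreover, $q^3\perp\re z^6$, with $\|q^3\|^2=2304$ and $\|\re z^6\|^2=23040$. Up to a common positive factor, it follows that
\[
\langle g_+,g_-\rangle=-10,\qquad\|g_\pm\|^2=890\mp600\sqrt2.
\]
The cosine of the angle between $g_+$ and $g_-$ is thus $-10/\sqrt{72100}=-1/\sqrt{721}$. This gives the stated limit. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Take $\theta_0=(0,I)$. By the definition of $r$, there is $h_*$ with $N(h_*)=1$ and
\[
F_1(h_*)=\dots=F_{r-1}(h_*)=0,\qquad v_*:=F_r(h_*)\ne0.
\]
For small $\epsilon$, the parameter $\theta_\epsilon$ with $h(\theta_\epsilon)=\epsilon\circ h_*$ satisfies $u(\theta_\epsilon)=\epsilon^rv_*$. Since $F_1$ and $F_2$ vanish, we also have $D(\theta_\epsilon)=\epsilon$.

\medskip\noindent{\it Proof of (a).}
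If $\sqrt n\,\epsilon_n^r\to0$, Lemma~\ref{lem:exp} shows that the likelihood ratio of $\theta_{\epsilon_n}$ to $\theta_0$ tends to one in probability. The total variation distance between the two sampling distributions then tends to zero. This proves the second assertion.

For the first assertion, invariance allows us to assume that $\bar\theta=\theta_0$. Then $\|\mu\|^2+\tr\Sigma=k$, so the moments of each order are bounded uniformly in $\theta$. The null model is a regular exponential family with sufficient statistics $\sum_jY_{ij}$, $(\sum_jY_{ij})^2$ and $q_2(Y_i)$. These have the same means under $\theta$ as under $\theta_0$, and they have bounded variances. Hence $\sup_{H_0}\ell_n-\ell_n(\theta_0)=O_p(1)$ under $\theta$, uniformly in $\theta$.

Let $H^2=\int(\sqrt{p_\theta}-\sqrt{p_{\theta_0}})^2$ and $f=u(\theta)/\|u(\theta)\|$. We have $\E_\theta\cH f=\|u(\theta)\|$ and $\E_{\theta_0}\cH f=0$. By \eqref{loj}, the boundedness of $h$, and the Cauchy--Schwarz inequality,
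\[
cD(\theta)^r\le\|u(\theta)\|\le H\{2\E_\theta(\cH f)^2+2\E_{\theta_0}(\cH f)^2\}^{1/2}\le CH.
\]
For every $M$, Markov's inequality gives
\[
P_\theta\{\ell_n(\theta)-\ell_n(\theta_0)\le M\}\le e^{M/2}(1-H^2/2)^n.
\]
The right side tends to zero uniformly over $D(\theta)\ge\epsilon_n$. Thus $R^*_{n,2}\to\infty$ in probability, uniformly over this set. The critical values are bounded by Theorem~\ref{thm:cor}(b), which proves (a).

\medskip\noindent{\it Proof of (b).}
Let $\hat h=h(\hat\theta^*)$ and $\hat v=\sqrt n\,u(\hat\theta^*)$. The proof of Theorem~\ref{thm:general} shows that
\[
\|W_n-\hat v\|=\dist(W_n,C_1)+o_p(1),
\]
and $v_*\in C_1$. The event $\|W_n-v_*\|\le\|v_*\|/5$ has positive limiting probability. On this event, apart from a set of vanishing probability, $\|\hat v-v_*\|\le\|v_*\|/2$. Hence $\|F_r(\hat h)\|\ge\|v_*\|/(2\sqrt n)$, and so $N(\hat h)\ge cn^{-1/(2r)}$.

If $k\ge3$, then $r\ge6$. On the same event, $h'=N(\hat h)^{-1}\circ\hat h$ satisfies $F_j(h')=O_p(n^{-1/2+j/(2r)})=o_p(1)$ for $j\le4$. By \eqref{radial}, every solution of $F_2=F_4=0$ with $N=1$ has both $a\ne0$ and $S\ne0$. By compactness, $\|a'\|$ and $\|S'\|$ are bounded away from zero there, with probability tending to one. This proves the last assertion. \qed

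\subsection{Proof of Theorem \ref{thm:growth}}

In view of Lemma~\ref{lem:order} and Theorem~\ref{thm:cor}(c), it remains to show that $r_k\ge4m$ whenever $m\ge2$ and $k\ge150^m$. We first solve the analogue of \eqref{system} for the orthogonal group on $\R^m$. We then transfer the solution to the permutation group by means of a spherical design.

\medskip\noindent{\it Step 1: a radial solution.}
For $x_i,w_i>0$, let $b=(\sqrt{w_1},\dots,\sqrt{w_m})^\tau$ and $\Lambda=-\operatorname{diag}(x_1,\dots,x_m)$. The moment generating function of a normal quadratic form gives the identity of formal power series
\[
\log\sum_{j\ge0}L_{(b,\Lambda)}\{(y^\tau y)^j\}\frac{z^j}{2^jj!}
=\sum_{j\ge1}\frac{(-z)^j}{2j}\sum_{i=1}^m(x_i^j-jw_ix_i^{j-1}).
\]
It holds for negative $\Lambda$ because the coefficients on both sides are polynomials in $(b,\Lambda)$. Hence $L_{(b,\Lambda)}\{(y^\tau y)^j\}=0$ for $1\le j\le2m-1$, provided that
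\begin{equation}\label{quad}
\sum_{i=1}^m\int_0^{x_i}g(\xi)\,d\xi=\sum_{i=1}^mw_ig(x_i)\quad\text{for all polynomials $g$ of degree at most }2m-2.
\end{equation}

Fix $x_m=1$. For $x$ in the simplex $0\le x_1\le\dots\le x_{m-1}\le1$, let $\nu_x$ be the measure on $[0,1]$ with density $\sum_{i=1}^m1(\xi\le x_i)\ge1$. Consider the Gauss--Radau rule for $\nu_x$ with $m$ nodes, one of them fixed at $1$. It has positive weights and is exact through degree $2m-2$. Its free nodes are the zeros of the orthogonal polynomial of degree $m-1$ for $(1-\xi)\,d\nu_x(\xi)$ \citep{gautschi}. These zeros are simple, lie in $(0,1)$, and depend continuously on $x$.

Sending $x$ to the ordered free nodes therefore defines a continuous map of the simplex into itself. By Brouwer's theorem it has a fixed point. This point and the weights of its rule satisfy \eqref{quad}.

\medskip\noindent{\it Step 2: transfer to $\R^k$.}
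We use the following case of the theorem of \citet{kane} on path-connected homogeneous spaces. Let $M>1$ be the dimension of the space of mean-zero polynomial functions of degree at most $l$ on the unit sphere in $\R^m$, where $m\ge2$. For every $k>M(M-1)$, there are unit vectors $\xi_1,\dots,\xi_k$, not necessarily distinct, over which every polynomial of degree at most $l$ has the same average as over the sphere.

For $l=4m-1$, we have $M\le\binom{5m}m\le(5^5/4^4)^m$, so $M^2<150^m\le k$. Let $\Xi$ be the $k\times m$ matrix with rows $\xi_i^\tau$. For $j\le4m-1$, the power sum $\sum_i(\xi_i^\tau y)^j$ is zero if $j$ is odd, and is a multiple of $(y^\tau y)^{j/2}$ if $j$ is even. Power sums generate the symmetric polynomials. The same description therefore applies to $f(\Xi y)$ for every symmetric form $f$ of degree $j\le4m-1$.

Put $h=(\Xi b,\Xi\Lambda\Xi^\tau)$. Then $h\ne0$, because $\Xi^\tau\Xi=(k/m)I$. By Step 1,
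\[
L_h(f)=L_{(b,\Lambda)}\{f(\Xi y)\}=0
\]
for all symmetric forms $f$ of degrees $1,\dots,4m-1$. Thus $F_1(h)=\dots=F_{4m-1}(h)=0$, and $r_k\ge4m$. \qed

\end{document}
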